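\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\XX}{\mathbf X}
\newcommand{\UU}{\mathbf U}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\uu}{\mathbf u}
\newcommand{\ba}{\mathbf a}
\newcommand{\ee}{\mathbf e}
\newcommand{\dd}{\,\mathrm d}

\title[The limit law for breaking multivariate records]
{A Short Proof of the Limit Law for Breaking Multivariate Records}
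\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider i.i.d.\ $d$-dimensional observations with independent, continuously distributed coordinates. Fill (2023) showed that, given that the $n$th observation sets a Pareto record, the number of records it breaks converges in law to a Gumbel mixture of Poisson-process functionals. We give a short, self-contained proof in which no moment is computed. The main step is deterministic: $d$ suitably placed earlier observations confine all the broken records to a cube. What remains is the Poisson limit of the binomial distribution and one application of dominated convergence. The argument also shows that the positions of the broken records converge in total variation, an extension suggested by Fill.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{S:intro}

Fix $d \geq 1$, and let $\XX^{(1)}, \XX^{(2)}, \dots$ be independent random vectors in $\R^d$, each having independent Exponential$(1)$ coordinates. A new Pareto record may displace none, one, or many of the records in force when it arrives. Fill proved in \cite{F21} that for $d = 2$ the number displaced is asymptotically Geometric$(1/2)$ on $\{0, 1, \dots\}$, and in \cite{F23} he found the limit law for every~$d$. The purpose of this paper is to give a short proof of the latter result (Theorem~\ref{T:main}).

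\medskip
{\bf Notation.} We say that $\yy$ \emph{dominates} $\xx$, and write $\xx \prec \yy$ or $\yy \succ \xx$, if $x_j < y_j$ for all~$j$. Put $x_+ := x_1 + \dots + x_d$. The coordinate vectors are $\ee_1, \dots, \ee_d$, and their sum is~$\mathbf 1$. The open orthant with vertex~$\xx$ is $O(\xx) := \{\zz : \zz \succ \xx\}$. We let $\nu$ be the measure on $\R^d$ with density $e^{-z_+}$, so that
\[
\nu(O(\xx)) = e^{-x_+}.
\]
The standard Gumbel density is $g \mapsto e^{-g} \exp(-e^{-g})$.

\begin{definition}\label{D:record}
(a) A \emph{maximum} of a set $S \subseteq \R^d$ is a point of~$S$ dominated by no point of~$S$.

(b) Let $S_n := \{\XX^{(i)} : i < n\}$. The observation $\XX^{(n)}$ \emph{sets a record} if no point of $S_n$ dominates it. In that case it \emph{breaks} those maxima of $S_n$ that it dominates, and $K_n$ denotes their number. If $\XX^{(n)}$ does not set a record, then $K_n := -1$.
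\end{definition}

\begin{theorem}[Fill {\cite[Theorem~1.3]{F23}}]\label{T:main}
For $g \in \R$, put $\xx(g) := (g/d)\mathbf 1$, and let $\cK_g$ count the maxima dominated by $\xx(g)$ in a Poisson process on $\R^d$ with intensity function $e^{-z_+}$ off $O(\xx(g))$ and $0$ on $O(\xx(g))$. Let the law of~$\cK$ be the mixture of the laws of the $\cK_g$ with respect to the standard Gumbel distribution. Then $\cK$ is almost surely finite, and the conditional law of $K_n$ given $K_n \geq 0$ converges to the law of~$\cK$ as $n \to \infty$.
\end{theorem}

\begin{remark}
Since $K_n$ depends only on the ranks within each coordinate, the theorem covers all independent continuous coordinates. The map $\zz \mapsto (e^{-z_1}, \dots, e^{-z_d})$ reverses dominance, makes the observations uniform on $(0,1)^d$, and carries $\nu$ to Lebesgue measure on $(0, \infty)^d$. It sends $\xx(g)$ to $w^{1/d}\mathbf 1$ with $w = e^{-g}$, and $w$ is Exponential$(1)$ when $g$ is standard Gumbel. This gives the version for record-small values \cite[Theorem~1.3$'$]{F23}.
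\end{remark}

The proof in \cite[Section~3]{F23} first establishes tightness from the mean of~$K_n$. It then controls distant broken records by a first-moment calculation and nearby ones by the method of moments. Finally, it repeats both calculations for the Poisson process, using the Mecke equations, and matches the answers. We replace all of these steps by one deterministic observation (Lemma~\ref{L:block}), which applies to the sample and to the Poisson process alike and so lets us compare them directly.

Several ingredients come from earlier work. Translating the sample and approximating it locally by a Poisson process is the plan of Fill's heuristic argument \cite[Section~2]{F23}. The integration in Subsection~\ref{S:integrate} adapts that of Fill and Naiman \cite[proof of Theorem~1.4]{FN20}; see also \cite[Remark~2.1]{F23}. Comparing a sample with a Poisson process through their numbers of points in a region is a standard device. It is used for maxima in \cite[Section~5]{F26}, following the proof of Theorem~4.1 in Sun's dissertation \cite{S25}. Lemma~\ref{L:block} is a stabilization statement in the spirit of Penrose and Yukich \cite{PY01}; see \cite{BM22} for stabilization of Pareto-extremal points in regions other than balls. For $d = 2$, our blocking points play the role of the two neighboring unbroken records in \cite{F21}.

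Sun and Fill have announced further work on limit laws for record-breaking \cite{S23}. We have seen only an outline of that work and have not had access to \cite{S25}, so our comparison of proofs is with \cite{F23}, and we make no claim of priority for Corollary~\ref{C:locations}.

Section~\ref{S:informal} explains the idea, and Section~\ref{S:proof} contains the complete proof. Section~\ref{S:locations} treats the positions of the broken records.

\section{Informal proof of main theorem}\label{S:informal}

Suppose that the new observation falls at~$\xx$, where $x_+ = \ln n + g$. Near~$\xx$, the earlier observations resemble a Poisson process. The difficulty is that a broken record might lie far below~$\xx$.

Consider, for each~$j$, the slab of points that exceed~$\xx$ in every coordinate but the $j$th, and fall short of it in the $j$th by less than~$\Delta$. This slab holds about $e^{-g}(e^{\Delta} - 1)$ earlier observations, so for large~$\Delta$ it is very likely occupied. An observation in it dominates every $\zz \prec \xx$ with $z_j \leq x_j - \Delta$. Once all $d$ slabs are occupied, then, the broken records lie in a cube of side~$\Delta$.

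As for~$g$, its density is locally almost proportional to $e^{-g}$, while $\xx$ sets a record with probability about $\exp(-e^{-g})$. The product of these two factors is the Gumbel density.

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

We prove the following unconditional statement, in which
\[
c_n := \frac{(\ln n)^{d-1}}{n\,(d-1)!}.
\]

\begin{proposition}\label{P:main}
The variable $\cK$ is almost surely finite, and for every $A \subseteq \{0, 1, \dots\}$ we have $c_n^{-1} \P(K_n \in A) \to \P(\cK \in A)$.
\end{proposition}

The choice $A = \{0, 1, \dots\}$ gives $c_n^{-1}\P(K_n \geq 0) \to 1$, and Theorem~\ref{T:main} follows by division.

For $\xx \in \R^d$ and $S \subseteq \R^d$, define
\[
\kappa(\xx, S) :=
\begin{cases}
-1 & \text{if $S$ meets $O(\xx)$},\\
\#\{\text{maxima of $S$ dominated by $\xx$}\} & \text{otherwise}.
\end{cases}
\]
Then $K_n = \kappa(\XX^{(n)}, S_n)$, and $\kappa$ is unchanged when $\xx$ and $S$ are translated together.

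Let $\Pi$ be a Poisson process with intensity measure~$\nu$ on all of~$\R^d$. The process in Theorem~\ref{T:main} is $\Pi \setminus O(\xx(g))$. It is independent of the event that $\Pi$ misses $O(\xx(g))$, which has probability $\exp(-e^{-g})$. Hence, for $A \subseteq \{0, 1, \dots, \infty\}$,
\begin{equation}\label{limit}
\P(\cK \in A) = \int_{-\infty}^{\infty} e^{-g}\, \P\bigl(\kappa(\xx(g), \Pi) \in A\bigr) \dd g.
\end{equation}

\subsection{Restriction to an orthant}\label{S:block}

Given $\xx \in \R^d$ and $\Delta > 0$, put
\[
C := O(\xx - \Delta \mathbf 1), \qquad D_j := O(\xx - \Delta \ee_j) \subseteq C \quad (1 \leq j \leq d).
\]

\begin{lemma}\label{L:block}
If $S$ meets each of $D_1, \dots, D_d$, then $\kappa(\xx, S) = \kappa(\xx, S \cap C)$.
\end{lemma}

\begin{proof}
The orthant $C$ contains $O(\xx)$, and it contains every point that dominates one of its points. So $S$ and $S \cap C$ have the same points in $O(\xx)$ and the same maxima in~$C$. If $\zz \prec \xx$ lies outside~$C$, then $z_j \leq x_j - \Delta$ for some~$j$. Every point of $D_j$ then dominates~$\zz$, so $\zz$ is not a maximum of~$S$.
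\end{proof}

For $\xx = \xx(g)$ we have $\nu(D_j) = e^{\Delta - g}$, and so
\begin{equation}\label{miss}
\P(\Pi \text{ misses some } D_j) \leq d \exp(-e^{\Delta - g}) \to 0 \quad \text{as } \Delta \to \infty.
\end{equation}
Since $\Pi \cap C$ is almost surely finite for each~$\Delta$, Lemma~\ref{L:block} and \eqref{miss} show that $\kappa(\xx(g), \Pi) < \infty$ almost surely. By \eqref{limit}, the same holds for~$\cK$.

\subsection{Convergence for a given new observation}\label{S:given}

We next hold the new observation at a deterministic position.

\begin{lemma}\label{L:given}
Fix $g \in \R$ and $\uu \succ \mathbf 0$ with $u_+ = 1$. Then the law of $\kappa((\ln n + g)\uu, S_n)$ converges in total variation to that of $\kappa(\xx(g), \Pi)$.
\end{lemma}

\begin{proof}
Put $\xx := \xx(g)$, $\ba_n := (\ln n + g)\uu - \xx$, and $S_n' := S_n - \ba_n$, so that the variable in question is $\kappa(\xx, S_n')$. The coordinates of $\ba_n$ sum to $\ln n$. Hence the $n - 1$ points of $S_n'$ are i.i.d.\ with density $n^{-1} e^{-z_+}$ on $O(-\ba_n)$.

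Fix $\Delta > 0$. Each coordinate of $\ba_n$ tends to infinity, so $O(-\ba_n) \supseteq C$ for large~$n$. The numbers of points of $S_n'$ and of $\Pi$ in~$C$ are then
\[
\text{Binomial}\bigl(n - 1, \nu(C)/n\bigr) \quad \text{and} \quad \text{Poisson}\bigl(\nu(C)\bigr),
\]
respectively. In both cases, given their number, these points are i.i.d.\ with density $e^{-z_+}/\nu(C)$ on~$C$. The binomial law converges to the Poisson law pointwise, hence in total variation. We may therefore couple $S_n'$ and $\Pi$ so that $S_n' \cap C = \Pi \cap C$ with probability $1 - o(1)$.

If this equality holds and $\Pi$ meets every~$D_j$, then $S_n'$ meets every $D_j$ too, and Lemma~\ref{L:block} gives $\kappa(\xx, S_n') = \kappa(\xx, \Pi)$. By \eqref{miss}, the total variation distance in question has limit superior at most $d \exp(-e^{\Delta - g})$. Now let $\Delta \to \infty$.
\end{proof}

\subsection{Integration over the new observation}\label{S:integrate}

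It remains to average Lemma~\ref{L:given} over the position of $\XX^{(n)}$.

\begin{proof}[Proof of Proposition~\ref{P:main}]
Finiteness was shown in Subsection~\ref{S:block}. Write $\XX^{(n)} = T\,\UU$ with $T := X^{(n)}_+$. As is classical, $T$ has the Gamma density $t^{d-1} e^{-t}/(d-1)!$ and is independent of~$\UU$, which is uniform on $\{\uu \succ \mathbf 0 : u_+ = 1\}$. Both are independent of~$S_n$. Substituting $t = \ln n + g$, we obtain
\begin{equation}\label{finite n}
c_n^{-1} \P(K_n \in A) = \E \int_{-\ln n}^{\infty} \Bigl(1 + \frac{g}{\ln n}\Bigr)^{d-1} e^{-g}\, q_n(g, \UU) \dd g,
\end{equation}
where $q_n(g, \uu) := \P\bigl(\kappa((\ln n + g)\uu, S_n) \in A\bigr)$.

By Lemma~\ref{L:given}, the integrand converges pointwise to the integrand in \eqref{limit}. Since $-1 \notin A$, the event defining $q_n$ requires $S_n$ to miss $O((\ln n + g)\uu)$, so $q_n(g, \uu) \leq (1 - e^{-g}/n)^{n-1}$. For $n \geq 3$ the integrand is therefore at most
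\begin{equation}\label{dom}
(1 + |g|)^{d-1} e^{-g} \exp\bigl(-\tfrac12 e^{-g}\bigr),
\end{equation}
which is integrable over~$\R$. By dominated convergence, \eqref{finite n} converges to \eqref{limit}.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\section{Positions of the broken records}\label{S:locations}

On the event $\{K_n \geq 0\}$, let $B_n$ be the set of differences $\XX^{(n)} - \zz$, where $\zz$ runs over the records broken by $\XX^{(n)}$. Likewise, let $\cB_g$ be the set of differences $\xx(g) - \zz$, where $\zz$ runs over the maxima counted by~$\cK_g$. Let the law of $\cB$ be the standard Gumbel mixture of the laws of the~$\cB_g$.

\begin{corollary}\label{C:locations}
The conditional law of $B_n$ given $K_n \geq 0$ converges in total variation to the law of~$\cB$.
\end{corollary}

\begin{proof}
In the second case of the definition of $\kappa(\xx, S)$, replace the count by the set of differences $\xx - \zz$, where $\zz$ runs over the maxima counted. Translation invariance and the proofs of Lemmas~\ref{L:block} and~\ref{L:given} are unaffected. So \eqref{limit} and \eqref{finite n} hold with $\cB$ and $B_n$ in place of $\cK$ and $K_n$, for any measurable family $A$ of finite subsets of~$\R^d$.

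Let $A = A_n$ depend arbitrarily on~$n$. Because Lemma~\ref{L:given} gives convergence in total variation, the difference of the two integrands tends to~$0$ pointwise. Both integrands are bounded by \eqref{dom}. Hence
\[
c_n^{-1} \P(K_n \geq 0,\ B_n \in A_n) - \P(\cB \in A_n) \to 0.
\]
Since $c_n^{-1} \P(K_n \geq 0) \to 1$ and the sequence $(A_n)$ is arbitrary, the result follows.
\end{proof}

Listing the points of $B_n$ in decreasing order of first coordinate and appending zero vectors yields the ``possible extension'' stated without proof in \cite[Section~2]{F23}.

\end{document}
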